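# A short proof of the deformation invariance of Symplectic Cohomology

Claude

*Autonomous unpublished manuscript*

## Summary

In his thesis on magnetic flows, Benedetti proved that Symplectic Cohomology is unchanged by convex deformations which are projectively constant on tori. We give a shorter proof, for every free homotopy class and over the integral Novikov ring. Three elementary inequalities allow us to place the Floer cohomologies of all nearby symplectic forms in one direct system. Each single form gives a cofinal subsystem, and the theorem follows.

## 1. Introduction

### 1.1. Overview of the problem

Periodic orbits of a magnetic flow on an energy level of positive contact type can be detected by the Symplectic Cohomology of the sublevel. In [Ben14] this group is computed by deforming the sublevel to a model. The symplectic forms involved need not be exact, and both their cohomology class and the contact form on the boundary may vary. The computation rests on the following result.

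**Theorem 1** ([Ben14, Theorem 1]). *Let $(W_a,\omega_a,j_a)$, $a\in[0,1]$, be a smooth family of compact convex symplectic manifolds, and let $\nu$ be a free homotopy class of loops. Assume that $c_1(\omega_a)$ is $\nu$-atoroidal and that the family $\omega_a$ is projectively constant on $\nu$-tori. Then*
$$SH^*_\nu(W_0,\omega_0,j_0)\simeq SH^*_\nu(W_1,\omega_1,j_1).$$

Let us explain the terms. *Convex* means that, in the collar $j_a$ of the boundary $\Sigma$, we have $\omega_a=d(\rho\alpha_a)$. Here $\alpha_a$ is a contact form on $\Sigma$ and the coordinate $\rho\le1$ increases outwards. A *$\nu$-torus* is a loop of loops in the class $\nu$. A cohomology class is *$\nu$-atoroidal* if it vanishes on all $\nu$-tori. The family is *projectively constant on $\nu$-tori* if for all $a,b$ there is $c>0$ such that $\omega_a-c\,\omega_b$ is $\nu$-atoroidal.

As in [Ben14], the isomorphism is graded and is linear up to a rescaling of the Novikov exponents. It is linear if one can always take $c=1$. The original statement also assumes that $\alpha_0$ and $\alpha_1$ are $\nu$-non-degenerate, which we will not need.

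### 1.2. Earlier work and strategy of the proof

For aspherical forms and contractible loops the statement goes back to Viterbo [Vit99, Theorem 1.7]. As discussed in [BR20, Remark 1.5], his argument leaves open a maximum principle and an energy bound for a varying symplectic form.

The proof in [Ben14] avoids the first issue. It makes the deformation compactly supported by Gray's Theorem and appeals to Ritter's invariance theorem [Rit10]. It treats the second issue with a Palais–Smale lemma, in steps whose length depends on the Hamiltonian. Two further kinds of homotopies show that the resulting maps pass to the direct limit and are invertible. Benedetti and Ritter [BR20] use the same reduction and energy estimate, and extend the result to twisted coefficients and products. Sun [Sun26] recently obtained an invariance result for cohomology with support, for aspherical forms, using Hamiltonians which are constant where the forms differ.

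We let the form vary at infinity and prove both bounds directly, on an interval of parameters which does not depend on the Hamiltonian. The parameter $a$ then becomes one more auxiliary choice, like the almost complex structure. Gray's Theorem, Ritter's theorem and the Palais–Smale lemma are not used, and no inverse map has to be constructed. From Floer theory we quote only the standard transversality, compactness and gluing results, on which the earlier proofs also rely.

Several ideas come from the literature.

- Absorbing the area of a small perturbation into the energy is the idea of [Ben14]. It has a precursor in [LO95, Lemma 5.4] and appears also in [Zha19, GM23]. Working in short steps was already done in [BF11].
- Lemma 3.1 is a quantitative version of Yorke's period bound [Yor69]. Related estimates for approximate orbits and for loops crossing a collar are in [Ush09].
- Lemma 3.4 adapts a computation of Seidel [Sei08, Section 3] and Ritter [Rit10, Lemma 7], in which a rapidly changing slope compensates for a changing radial coordinate. Here it compensates for a changing Liouville form.

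## 2. Preliminaries

In this section we put the whole deformation on one manifold and recall the definition of Symplectic Cohomology.

### 2.1. General notation

We write $\mathbb T=\mathbb R/\mathbb Z$ and use the convention $\imath_{X_H}\omega=-dH$. The integral of a $2$-form $\omega$ over a cylinder $u$ is denoted by $\omega(u)$. The Novikov ring is
$$\Lambda=\Big\{\textstyle\sum_i n_iq^{\lambda_i}\ \Big|\ n_i\in\mathbb Z,\ \lambda_i\in\mathbb R,\ \lambda_i\to+\infty\Big\}.$$
We may assume that $W_a$ is connected.

### 2.2. Convex symplectic manifolds

The completion of $W_a$ is obtained by attaching the end $[1,+\infty)\times\Sigma$. Lift $\partial_a$ to the total space of the family of completions, taking the product lift on the ends. Its flow identifies all the completions with one manifold $M$, in such a way that
$$\omega_a=d\theta_a,\qquad\theta_a:=\rho\,\alpha_a\qquad\text{on }\{\rho\ge1\}.$$
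For $r\geq 1$, we write $M_{\le r}$ for the compact complement of $\{\rho>r\}$. We fix a cut-off function $\chi$ which vanishes near $M_{\le1}$ and equals $1$ on $\{\rho\ge2\}$.

Let $R_a$ be the Reeb vector field of $\alpha_a$. Choose a smooth family $\bar J_a$ of $\omega_a$-compatible almost complex structures which, on the end, are invariant under dilations of $\rho$ and satisfy $d\rho\circ\bar J_a=-\theta_a$. The metric $g_a=\omega_a(\cdot,\bar J_a\cdot)$ and the form $\partial_a\theta_a$ are both homogeneous of degree one under dilations. Hence there is $A>0$ such that, on the end and for all $a$,
$$|(\partial_a\theta_a)(v)|\le A\sqrt\rho\,|v|_{g_a},\qquad |R_a|_{g_a}=\sqrt\rho.\tag{2.1}$$
We set $L:=A+A^2$.

The set $\operatorname{Spec}(\alpha_a)$ of periods of the Reeb flow $\phi^T$ has measure zero, even if $\alpha_a$ is degenerate. We recall the reason. Take a function $G$ on $\Sigma\times\Sigma$ such that $G=0$ and $dG=\mathrm{pr}_2^*\alpha_a-\mathrm{pr}_1^*\alpha_a$ at the points of the diagonal. The map $(T,p)\mapsto(p,\phi^T(p))$ pulls the latter form back to $dT$. So every period is a critical value of $T-G(p,\phi^T(p))$, and Sard's Theorem applies.

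### 2.3. Symplectic Cohomology

Fix a loop $\gamma_\nu$ in $\nu$ and a unitary trivialisation of $(\gamma_\nu^*TM,\bar J_a)$ depending continuously on $a$. Since $c_1$ is $\nu$-atoroidal, this determines a homotopy class of trivialisations along every loop in $\nu$. We use these for all $a$ to define the degree $|x|\in\mathbb Z$ of a non-degenerate orbit and the coherent orientations [FH93, Rit13]. Moreover, $c_1$ vanishes on spheres. Indeed, attaching a sphere to the torus $(s,t)\mapsto\gamma_\nu(t)$ gives a $\nu$-torus homologous to that sphere.

Now fix $a$. Consider a Hamiltonian $H:\mathbb T\times M\to\mathbb R$ which equals $T\rho+\mathrm{const}$ at infinity, with *slope* $T\notin\operatorname{Spec}(\alpha_a)$, and whose $1$-periodic orbits in $\nu$ are non-degenerate. Let $J=(J_t)$ be a regular compatible almost complex structure which, at infinity, is independent of $t$ and satisfies $d\rho\circ J=-\theta_a$. The Floer complex is the free $\Lambda$-module on these orbits, with differential
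$$x_+\longmapsto\sum_u\operatorname{sgn}(u)\,q^{\omega_a(u)}\,x_-.\tag{2.2}$$
The sum runs over the rigid Floer cylinders $u$, modulo translation, with limits $x_\pm$ at $\pm\infty$.

Homotopies whose slope is non-increasing in $s$ give continuation maps by the same formula. The group $SH^*_\nu(W_a,\omega_a,j_a)$ is the direct limit of the Floer cohomologies, with the pairs $(H,J)$ ordered by slope. Any collection of pairs with unbounded slopes is therefore cofinal. In [Ben14] the exponents also contain the terms $\int H(t,x_\pm)\,dt$, which are removed by rescaling the generators.

## 3. Invariance under deformations

In this section we prove Theorem 1. We first fix the Hamiltonians on a compact set and define homotopies along which $a$ varies. We then bound the image and the energy of the corresponding cylinders and pass to the direct limit.

### 3.1. A lemma on slow vector fields

Set $K:=M_{\le2}$ and $N:=M_{\le3}$. Embed $N$ in some $\mathbb R^m$, with Euclidean norm $|\cdot|$, and let $2\varepsilon$ be the distance between $K$ and $\partial N$. Take a Morse function $f$ on $N$ and regard its $\omega_a$-Hamiltonian vector field as a map $Y_a:N\to\mathbb R^m$. After multiplying $f$ by a small constant, we have
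$$|Y_a|\le\varepsilon,\qquad\|dY_a\|\le1\qquad\text{for all }a\in[0,1].$$

**Lemma 3.1.** *For a loop $\gamma:\mathbb T\to M$, set*
$$e:=\int_{\gamma^{-1}(N)}|\dot\gamma-Y_a(\gamma)|\,dt.$$
*If $\gamma$ is contained in $N$ or meets $K$, then $|Y_a(\gamma)|\le3e$ on $\gamma^{-1}(N)$.*

*Proof.* Suppose that $\gamma$ is contained in $N$. Let $\mu$ be the maximum of $|Y_a(\gamma)|$. The length of $\gamma$ is at most $\mu+e$, so any two values of $Y_a(\gamma)$ differ by at most $(\mu+e)/2$. Since $\int\dot\gamma\,dt=0$ in $\mathbb R^m$, the mean of $Y_a(\gamma)$ has norm at most $e$. Thus $\mu\le e+(\mu+e)/2$, that is, $\mu\le3e$.

Otherwise, $\gamma$ contains an arc in $N$ from $K$ to $\partial N$. Integrating over this arc gives $e\ge2\varepsilon-\varepsilon\ge\max|Y_a|$. ∎

### 3.2. Admissible triples and homotopies

**Definition 3.2.** A *triple* $D=(a,H,J)$ consists of

1. a parameter $a\in[0,1]$;
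2. a function $H:\mathbb T\times M\to\mathbb R$ equal to $T\rho+\mathrm{const}$ at infinity, with $T\ge1$;
3. almost complex structures $J_t=\bar J_a\exp(S_t)$, where $S_t$ is a compactly supported $g_a$-symmetric endomorphism of $TM$ which anticommutes with $\bar J_a$ and has operator norm less than $1$.

The triple is *admissible* if $H=f$ on $N$ and the pair $(H,J)$ satisfies the conditions of Section 2.3 for $\omega_a$.

The third condition describes a $C^0$-neighbourhood of $\bar J_a$ among the $\omega_a$-compatible structures equal to $\bar J_a$ at infinity. We write $|v|_J^2:=\omega_a(v,Jv)=g_a(v,\exp(S)v)$. By compactness there is a constant $\kappa$, the same for all triples, such that
$$|v|^2\le\kappa\,|v|_J^2\qquad\text{for }v\in TN.\tag{3.1}$$

Admissible triples exist for every $a$ and every $T\ge1$ outside $\operatorname{Spec}(\alpha_a)$. To see this, extend $f$ to a Hamiltonian of slope $T$. By Lemma 3.1, the $1$-periodic orbits contained in $N$ are the critical points of $f$. They are non-degenerate, because there the linearisation of $Y_a$ is invertible and has norm less than $2\pi$. All other orbits leave $N$, so a generic compactly supported perturbation of $H$ vanishing on $N$ makes them non-degenerate. A generic $J$ is then regular [FHS95, HS95].

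Now fix $b\in[0,1]$ and define $\beta_a$ and $\sigma_a$ by
$$\beta_a:=\chi\,(\theta_a-\theta_b),\qquad\omega_a=\omega_b+d\beta_a+\sigma_a.\tag{3.2}$$
The forms $\sigma_a$ are supported in $K$, and $\sigma_b=0$. Hence $b$ has an interval neighbourhood $I\subset[0,1]$ such that
$$|\sigma_a(v,w)|\le\frac{|v|\,|w|}{16\kappa}\qquad\text{for }a\in I.\tag{3.3}$$
From now on all triples have $a\in I$.

**Definition 3.3.** A *homotopy* between admissible triples $D_-$ and $D_+$ is a smooth path of triples $(a(s),H_s,J_s)$, equal to $D_\pm$ for $\pm s$ large, whose slopes $T(s)$ satisfy
$$|a'|\le1,\qquad(\log T)'\le-L\,|a'|.\tag{3.4}$$
We also require a number $\rho_0\ge3$ such that $H_s=T(s)\rho+\mathrm{const}(s)$ and $J_s=\bar J_{a(s)}$ on $\{\rho\ge\rho_0\}$, for all $s$.

On the set $\mathcal D_I$ of admissible triples we define the preorder
$$D_+\preceq D_-\quad\Longleftrightarrow\quad\log T_--\log T_+\ge L\,|a_--a_+|.$$
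Arbitrarily large slopes occur for each parameter. Therefore $\mathcal D_I$ is directed, and *the subset $\mathcal D_a$ of triples with a given parameter $a\in I$ is cofinal*.

The bundles in which $S$ takes values can be identified isometrically, smoothly in $a$. In the coordinates $(a,\log T,H-T\chi\rho,S)$, the set of triples is then convex, and so are the conditions (3.4). Thus, if $D_+\preceq D_-$, a slow parametrisation of the segment from $D_-$ to $D_+$ is a homotopy. Any two homotopies with the same ends are joined by a segment of homotopies. A concatenation of homotopies is again a homotopy.

Given a homotopy, let $X$ be the $\omega_{a(s)}$-Hamiltonian vector field of $H_s$. By a *solution* we mean a map $u:\mathbb R\times\mathbb T\to M$ such that
$$\partial_tu=J_s\partial_su+X,\qquad E(u):=\int|\partial_su|_J^2\,ds\,dt<+\infty,\tag{3.5}$$
and which converges at $\pm\infty$ to orbits $x_\pm$ of $D_\pm$ in the class $\nu$. The convergence is exponential, by non-degeneracy. Constant homotopies give the ordinary Floer cylinders.

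We will use two pointwise identities. The first follows from (3.5), and the second holds for any family of $1$-forms $\zeta_a$. In both, $a=a(s)$:
$$|\partial_su|_J^2=\omega_a(\partial_su,\partial_tu)-dH_s(\partial_su),\tag{3.6}$$
$$\partial_s\big[\zeta_a(\partial_tu)\big]-\partial_t\big[\zeta_a(\partial_su)\big]=d\zeta_a(\partial_su,\partial_tu)+a'\,(\partial_a\zeta_a)(\partial_tu).\tag{3.7}$$

### 3.3. Uniform $C^0$-bounds

**Lemma 3.4.** *Every solution is contained in $M_{\le\rho_0}$.*

*Proof.* On $\{\rho\ge\rho_0\}$ we have $X=TR_a$. Since $T_\pm$ are not periods, the orbits $x_\pm$ avoid this region. So the open set $U:=u^{-1}(\{\rho>\rho_0\})$ is relatively compact. Write $\rho$ also for $\rho\circ u$. On $U$, Equation (3.5) and the relation $d\rho\circ\bar J_a=-\theta_a$ give
$$\partial_s\rho=\theta_a(\partial_tu)-T\rho,\qquad\partial_t\rho=-\theta_a(\partial_su).$$
By (3.7) and (3.6),
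$$\Delta\rho=|\partial_su|_J^2+a'\,(\partial_a\theta_a)(\partial_tu)-T'\rho.$$
We have $|\partial_tu|_J\le|\partial_su|_J+T\sqrt\rho$. Hence (2.1) yields
$$
\begin{aligned}
\Delta\rho&\ge|\partial_su|_J^2-A|a'|\sqrt\rho\,|\partial_su|_J-A|a'|T\rho-T'\rho\\
&\ge\Big(-T'-A|a'|T-\tfrac14A^2|a'|^2\Big)\rho.
\end{aligned}
$$
The last expression is non-negative by (3.4), since $T\ge1$ and $L=A+A^2$. Thus $\rho$ is subharmonic on $U$ and equals $\rho_0$ on $\partial U$. By the maximum principle, $U$ is empty. ∎

### 3.4. Uniform energy bounds

Let $B\subset\mathbb R$ be a finite union of compact intervals outside which the homotopy is locally constant and admissible.

**Lemma 3.5.** *Every solution satisfies*
$$E(u)\le2\,\omega_b(u)+C.$$
*The constant depends only on $D_\pm$ and on upper bounds for $\rho_0$, for the length of $B$, and for the $C^1$-norm of $H$ on $\mathbb R\times\mathbb T\times M_{\le\rho_0}$.*

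*Proof.* We write $C$ for any constant of this kind. Set $E:=E(u)$ and $\mathcal E(s):=\int_{\mathbb T}|\partial_su|_J^2\,dt$. By Lemma 3.4, $|X(u)|_J\le C$. By the Cauchy–Schwarz inequality, $\int_B\sqrt{\mathcal E(s)}\,ds\le C\sqrt E$. Integrating (3.6) and inserting (3.2), we find
$$E=\omega_b(u)-\int dH_s(\partial_su)+\int d\beta_a(\partial_su,\partial_tu)+\int\sigma_a(\partial_su,\partial_tu).$$

The first integral equals
$$\int_{\mathbb T}\big(H_+(t,x_+)-H_-(t,x_-)\big)\,dt-\int_{B\times\mathbb T}(\partial_sH_s)(t,u),$$
so its absolute value is at most $C$.

By (3.7), the second integral equals
$$\int_{x_+}\beta_{a_+}-\int_{x_-}\beta_{a_-}-\int_{B\times\mathbb T}a'\,(\partial_a\beta_a)(J\partial_su+X),$$
so it is at most $C(1+\sqrt E)$.

For the third integral, let $P_s:=\{t\mid u(s,t)\in K\}$. By (3.5) and (3.1),
$$\int_{P_s}|\partial_su|\,|\partial_tu|\,dt\le\kappa\,\mathcal E(s)+\sqrt{\kappa\,\mathcal E(s)}\ \sup_{P_s}|X(u)|.$$
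For $s\in B$ the supremum is at most $C$. For $s\notin B$ we have $X=Y_a$ on $N$, and we apply Lemma 3.1 to the loop $u(s,\cdot)$. Here $\partial_tu-Y_a=J\partial_su$, so $e\le\sqrt{\kappa\,\mathcal E(s)}$ and the supremum is at most $3\sqrt{\kappa\,\mathcal E(s)}$. Integrating in $s$ and using (3.3), we obtain
$$\int\sigma_a(\partial_su,\partial_tu)\le\frac{4\kappa E}{16\kappa}+C\sqrt E.$$

Altogether, $E\le\omega_b(u)+E/4+C(1+\sqrt E)$. The lemma follows from $C\sqrt E\le E/4+C^2$. ∎

In particular, both lemmas hold uniformly in compact families of homotopies. They also hold uniformly when the neck of a concatenation is stretched, because the neck can be left out of $B$.

### 3.5. Moduli spaces and continuation maps

We now use the following standard facts [FH93, FHS95, HS95, Sal99]. They concern a $k$-parameter family of homotopies, with $k\in\{0,1\}$, whose solutions stay in a compact set.

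- **Transversality.** After a small compactly supported perturbation of $(H_s,J_s)$, the solutions with limits $x_\pm$ form an oriented manifold of dimension $|x_-|-|x_+|+k$. Regular members at the boundary of the family can be kept fixed.
- **Compactness.** In dimension zero, only finitely many solutions lie below a given energy. In dimension one, a sequence of bounded energy has a subsequence converging to a solution or to a once-broken solution.
- **Gluing.** Each such broken solution bounds exactly one end, compatibly with the orientations.

The same statements hold for Floer cylinders modulo translation. They also hold for a concatenation whose neck length tends to infinity, where breaking along the neck is included.

These facts are usually stated for a fixed form, so we check that the variation of $a$ does not affect them. Equation (3.5) involves only $J$ and $X$. The asymptotic analysis and the gluing take place where $a$ is constant. The perturbations for transversality are chosen pointwise in $s$. They preserve Definition 3.3, since $H=f$ on $N$ is required only of admissible triples.

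It remains to consider bubbling. A bubble is holomorphic for a single structure $J_{s,t}$, compatible with the single form $\omega_{a(s)}$. It has Chern number zero by Section 2.3, so it carries no index. Generically, the points $(s,t,p)$ with $p$ on a non-constant $J_{s,t}$-holomorphic sphere form a set of codimension at least four, also in families. The graphs of the solutions in moduli spaces of dimension at most one sweep out a set of dimension at most three. The two sets are generically disjoint, which excludes bubbling as in [HS95].

We count all rigid solutions as in (2.2), but always with the weight $q^{\omega_b(u)}$ given by the *fixed* form $\omega_b$. By Lemmas 3.4 and 3.5, only finitely many of them have $\omega_b(u)$ below a given bound, so the counts lie in $\Lambda$. The number $\omega_b(u)$ is locally constant on the moduli spaces and additive under breaking. By the same lemmas, the part of a one-dimensional moduli space on which it takes a given value is compact up to breaking. Counting boundary points gives the usual conclusions.

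1. The Floer cylinders of $D\in\mathcal D_I$ define a differential. We call its cohomology $HF^*_\nu(D;\omega_b)$.
2. For $D_+\preceq D_-$, a generic homotopy defines a map $HF^*_\nu(D_+;\omega_b)\to HF^*_\nu(D_-;\omega_b)$. It does not depend on the homotopy, since any two are joined by a path.
3. Constant homotopies induce the identity, and concatenation induces composition.

Thus the groups $HF^*_\nu(D;\omega_b)$ form a direct system over $\mathcal D_I$.

### 3.6. Proof of Theorem 1

Let $a\in I$. Since $\mathcal D_a$ is cofinal in $\mathcal D_I$,
$$\varinjlim_{D\in\mathcal D_a}HF^*_\nu(D;\omega_b)\simeq\varinjlim_{D\in\mathcal D_I}HF^*_\nu(D;\omega_b).\tag{3.8}$$
On the left we may use homotopies with $a(s)\equiv a$, for which (3.4) just says $T'\le0$. So the left-hand side counts the same cylinders as a cofinal system defining $SH^*_\nu(W_a,\omega_a,j_a)$. Only the weights differ.

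Choose $c>0$ such that $\omega_a-c\,\omega_b$ is $\nu$-atoroidal. The integral $\eta(x)$ of this form over a cylinder from $\gamma_\nu$ to $x$ depends only on $x$. For every cylinder $u$ from $x_-$ to $x_+$ we then have
$$\omega_a(u)-\eta(x_+)=c\,\omega_b(u)-\eta(x_-).$$
This says that the bijection
$$q^\lambda x\longmapsto q^{c\lambda-\eta(x)}x$$
turns the differentials and continuation maps weighted by $\omega_b$ into those weighted by $\omega_a$. Hence the left-hand side of (3.8) is isomorphic to $SH^*_\nu(W_a,\omega_a,j_a)$.

The right-hand side does not depend on $a\in I$. As $b$ was arbitrary, the isomorphism class of $SH^*_\nu(W_a,\omega_a,j_a)$ is locally constant on $[0,1]$, and therefore constant. ∎
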